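\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Exact}{Exact}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\dimf}{\dim_{\mathrm F}}
\newcommand{\dimfc}{\dim_{\mathrm{FC}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{The Fourier Dimension of the Badly Approximable Affine Forms, with an Application to Exact Approximation Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the set of badly approximable systems of $m$ affine forms in $n$ variables has Fourier dimension exactly $2mn/(m+n)$, for all $m$ and $n$. The same lower bound holds for affine forms of exact approximation order at the Dirichlet exponent, including the divergence case. The upper bound answers a question of Chow, Zafeiropoulos and Zorin.
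\end{abstract}

\section{Introduction and Background}

\subsection{Fourier Dimension and Salem Sets}
The \textbf{Fourier dimension} $\dimf E$ of a Borel set $E\subset\R^d$ is the supremum of the $s\le d$ for which some probability measure with $\mu(E)=1$ satisfies
\[|\hat\mu(\zeta)|\lesssim|\zeta|^{-s/2}.\]
Requiring the support of $\mu$ to be a compact subset of $E$ gives the compact Fourier dimension $\dimfc E$. We always have $\dimfc E\le\dimf E\le\dim_{\mathrm H}E$, and the first inequality can be strict \cite{EPS}. A set whose Fourier and Hausdorff dimensions agree is a \textbf{Salem set}. By the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}, polynomial decay of $\hat\mu$ forces every coordinate of $\mu$-almost every point to be normal in every base.

\subsection{Fourier Decay in Diophantine Approximation}
Beyond the Dirichlet exponent, sharp results are available. Kaufman \cite{K81} proved that the well approximable numbers form Salem sets. Fraser and Wheeler \cite{FW1,FW2} gave lower bounds for the compact Fourier dimension of Bugeaud's sets of exact approximation order \cite{B}. He, Li and Wang \cite{HLW} recently showed that the $m\times n$ matrices of exact order $\psi$, with any fixed shift, have Fourier dimension $2n/(1+\tau)$ whenever the lower order $\tau$ of $\psi$ exceeds $n/m$. Their measures are built at a very sparse sequence of scales.

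At the Dirichlet exponent a constraint must be imposed at every scale, and much less is known. Kaufman \cite{K80} used continued fractions to construct measures with polynomial decay on the badly approximable numbers; see also \cite{QR,JS}. Hambrook and Yu \cite{HY} showed that the badly approximable vectors in $\R^d$, $d\ge2$, are not a Salem set.

Fraser and Wheeler \cite{FW1} pointed out that Kaufman's construction has no evident inhomogeneous counterpart. Such measures were conjectured to exist for each shift in \cite{PVZZ}. Chow, Zafeiropoulos and Zorin \cite{CZZ} made progress by treating the shift as a variable. Using Ostrowski expansions, they proved that
\[\mathcal B=\Big\{(\alpha,\gamma)\in\R^2:\ \inf_{q\ge1}q\|q\alpha\|>0,\ \inf_{q\ge1}q\|q\alpha-\gamma\|>0\Big\}\]
has compact Fourier dimension at least $1/15$. This set has Hausdorff dimension $2$, and they asked whether it is Salem.

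\subsection{Systems of Affine Forms}
Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the nearest integer vector. The set of \textbf{badly approximable systems of affine forms} is
\[\Bad(m,n)=\Big\{(A,b)\in\R^{m\times n}\times\R^m:\ \liminf_{q\in\Z^n,\ |q|\to\infty}|q|^{n/m}\|Aq-b\|>0\Big\}.\]
It has Lebesgue measure zero and, by a theorem of Kleinbock \cite{Kl}, full Hausdorff dimension. Throughout, we put
\[D=m+n,\qquad \kappa=\frac{mn}{m+n}.\]

\begin{theorem}\label{main}
For all $m,n\ge1$,
\[\dimfc\Bad(m,n)=\dimf\Bad(m,n)=\frac{2mn}{m+n}.\]
More precisely, for every $\epsilon>0$ there are $c>0$ and a compactly supported probability measure $\mu$ such that
\[|\hat\mu(\zeta)|\lesssim|\zeta|^{-\kappa+\epsilon},\qquad \mu(B(z,t))\lesssim t^{mn+m-\epsilon},\]
and $\|Aq-b\|\ge c|q|^{-n/m}$ for all $(A,b)\in\supp\mu$ and all nonzero $q\in\Z^n$.
\end{theorem}

\begin{remark}
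The proof of the upper bound uses only vectors $q$ with positive entries. Hence $\dimf\mathcal B\le1$, and $\mathcal B$ is not a Salem set. Our lower bound does not apply to $\mathcal B$, whose definition includes a homogeneous condition on $\alpha$.
\end{remark}

For a non-increasing $\psi:[1,\infty)\to(0,\infty)$, let $W(\psi)$ be the set of $(A,b)$ such that $\|Aq-b\|\le\psi(|q|)$ for infinitely many $q$. Let
\[\Exact(\psi)=W(\psi)\setminus\bigcup_{0<c<1}W(c\psi).\]
With the shift as a variable, we can treat the critical order, which is excluded in \cite{FW1,HLW}.

\begin{theorem}\label{exact}
Suppose that $t^{n/m}\psi(t)\to0$ and $\liminf_{t\to\infty}\frac{-\log\psi(t)}{\log t}=\frac nm$. Then
\[\dimf\Exact(\psi)\ge\frac{2mn}{m+n}.\]
Equality holds if $t^n\psi(t)^m\gtrsim1/\log\log t$ for large $t$, and also if $\sum_{q\ne0}\psi(|q|)^m<\infty$.
\end{theorem}

The construction also yields Salem sets when $A$ is fixed.

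\begin{theorem}\label{salem}
Let $A\in\R^{1\times n}$, and let $f\in C^\infty(\R)$ have nowhere vanishing second derivative. Then $\{f(b):(A,b)\in\Bad(1,n)\}$ has compact Fourier dimension $1$.
\end{theorem}

\begin{remark}
Take $A=\log3/\log2$ and $f(b)=2^b$. Then the $x>0$ with $\liminf_{|v|\to\infty}\min_{u\in\Z}|v|\,|x-2^u3^v|>0$ form a Salem set of dimension $1$. This set is Lebesgue null by \cite{Kim}.
\end{remark}

\begin{remark}
Our proofs move the shift $b$. They do not determine the Fourier dimension for a fixed shift, and in particular they do not decide whether the badly approximable numbers form a Salem set. We also do not know whether equality holds in Theorem \ref{exact} for the remaining $\psi$.
\end{remark}

The method differs from that of \cite{K80,CZZ}. We take $A$ to be Lebesgue distributed and produce $b$ by a random walk. The walk keeps $k\cdot b$ away from the integers for one good approximation vector $k$ of $A^{\mathsf T}$ at each scale. That such a condition suffices is a classical transference idea; see \cite[Chapter V]{Cassels} and \cite{BL,BHKV,M}. The Fourier coefficients of the law $\nu_A$ of $b$ have very small $\ell^1$ norm, so $\int|\hat\nu_A(k)|\,dA$ is about $|k|^{-m}$ on average over $k$. The main point is to prove this for \emph{every} $k$. We show that if $\hat\nu_A(k)$ is not negligible, then $A$ lies near a subspace of codimension $n$ at each of a long range of scales. The use of $\ell^1$ bounds for nonlinear images, as in Theorem \ref{salem}, is not new; see \cite{BY}.

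We write $e(x)=e^{2\pi ix}$ and $\hat\mu(\xi,k)=\int e(\xi\cdot A+k\cdot b)\,d\mu$. All implied constants may depend on $m$ and $n$.

\section{An elementary transference lemma}
All of our sets are periodic, so we regard $A$ as a point of $\T^{m\times n}$ and $b$ as a point of $\T^m$. Fix $0<\epsilon<1$ and an integer $N\ge\max(mn,(n+3)/\epsilon)$. A large number $R\ge2$ will be chosen in Section \ref{single} in terms of $\epsilon$ and $N$. Unless stated otherwise, implied constants may depend on $\epsilon$, $N$ and $R$. For $j\ge0$ put
\[K_j=R^j,\qquad r_j=\frac1{10mK_j},\qquad \rho_j(A)=\min_{\substack{k\in\Z^m\\0<|k|\le K_j}}\|A^{\mathsf T}k\|,\qquad \sigma_j(A)=\frac{\rho_j(A)}{K_j}.\]
Both $\rho_j$ and $\sigma_j$ are non-increasing in $j$. Dirichlet's theorem and the triangle inequality give
\begin{equation}\label{dir}
\rho_j(A)\le K_j^{-m/n},\qquad |\sigma_j(A)-\sigma_j(A')|\le m|A-A'|.
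\end{equation}
Let $\mathcal A$ be the set of $A$ with $\rho_j(A)>0$ for all $j$. It has full measure.

\begin{lemma}\label{transfer}
Let $0<\delta<1$. For $q\neq0$ let $J=J(q)$ be the least index with $10n|q|\le\delta K_J^{m/n}$. Suppose some $k\in\Z^m$ satisfies
\[|k|\le K_J,\qquad\|A^{\mathsf T}k\|\le5\rho_J(A),\qquad\|k\cdot b\|\ge\delta.\]
Then $\|Aq-b\|\ge c|q|^{-n/m}$, where $c=c(m,n,\delta,R)>0$.
\end{lemma}
\begin{proof}
Since $k\cdot b=q\cdot A^{\mathsf T}k-k\cdot(Aq-b)$, we have
\[\delta\le5n|q|K_J^{-m/n}+mK_J\|Aq-b\|\le\delta/2+mK_J\|Aq-b\|.\]
Minimality of $J$ gives $K_J\asymp_\delta|q|^{n/m}$.
\end{proof}

\section{A random walk in the shift}
It is enough to construct measures on the torus with decay at integer frequencies. Indeed, if we extend such a measure periodically and multiply by a smooth bump function, the result has the same decay at all real frequencies. The proof in \cite[Section 3]{FW1} works in any dimension.

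\begin{definition}\label{stepdef}
A \textbf{step of level $j$ and cost $\Lambda_j\ge1$} is a family of probability measures $W_j(A,b,x)\,d\pi_j(x)$ on $[-1,1]^m$, defined when $\rho_j(A)>0$. Here $\pi_j$ is a fixed finite measure and
\[W_j(A,b,x)=\sum_{l\in\Z^m}w_j(A,l,x)e(l\cdot b),\]
with $w_j$ smooth in $A$. We require two conditions.
\begin{itemize}
\item[(S1)] The moments of $W_j(A,b,x)\,d\pi_j(x)$ of degree less than $N$ do not depend on $(A,b)$.
\item[(S2)] For all $A$ with $\rho_j(A)>0$,
\[\sum_{l\in\Z^m}\Big(1+\frac{|l|}{K_j}+\frac{\|A^{\mathsf T}l\|}{R\rho_j(A)}\Big)^N\sum_{|\beta|\le N}\sigma_j(A)^{|\beta|}\int|\partial_A^\beta w_j(A,l,x)|\,d\pi_j(x)\le\Lambda_j,\]
where $|\beta|$ is the order of the multi-index $\beta$.
\end{itemize}
\end{definition}

For example, the \textbf{idle step}, with $\pi_j$ the point mass at $0$ and $W_j=1$, has cost $1$.

A choice of one step at each level defines a \textbf{walk}. Choose $A$ and $b_{-1}$ independently and uniformly. Given the past, choose $x_j$ with law $W_j(A,b_{j-1},x)\,d\pi_j(x)$ and set $b_j=b_{j-1}+r_jx_j$. The limit $b=\lim b_j$ exists, and
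\begin{equation}\label{tail}
\|b-b_j\|\le2r_{j+1}.
\end{equation}
Let $\mu$ and $\mu_J$ be the laws of $(A,b)$ and $(A,b_J)$. For $A\in\mathcal A$, let $\nu_A$ and $\nu_{A,J}$ be the laws of $b$ and $b_J$ given $A$.

\begin{lemma}\label{expand}
We have
\begin{equation}\label{paths}
\hat\nu_{A,J}(k)=\sum_{l_0+\dots+l_J=-k}\ \prod_{j=0}^J\int e\big(r_j(k+l_{j+1}+\dots+l_J)\cdot x\big)\,w_j(A,l_j,x)\,d\pi_j(x).
\end{equation}
Moreover,
\begin{equation}\label{trunc}
|\hat\mu(\xi,k)|\le|\hat\mu_J(\xi,k)|+O\big((|k|/K_J)^N\big),\qquad|\hat\nu_A(k)|\le|\hat\nu_{A,J}(k)|+O\big((|k|/K_J)^N\big).
\end{equation}
\end{lemma}
\begin{proof}
The conditional expectation of $e(k\cdot b_j)$ given $(A,b_{j-1})$ is
\[\sum_le\big((k+l)\cdot b_{j-1}\big)\int e(r_jk\cdot x)\,w_j(A,l,x)\,d\pi_j(x).\]
Iterating, and using that $b_{-1}$ is uniform, gives \eqref{paths}.

By (S1) and Taylor's theorem, the same conditional expectation equals $z_j\,e(k\cdot b_{j-1})+O((r_j|k|)^N)$. Here $z_j$ is the value of $\int e(r_jk\cdot x)W_j\,d\pi_j$ at one fixed point $(A,b)$, so $|z_j|\le1$. Summing the errors over $j>J$ gives \eqref{trunc}.
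\end{proof}

\section{A single-scale construction}\label{single}
Fix a smooth probability density $\chi$ supported in the Euclidean unit ball of $\R^m$. We first remove a slab from $\chi$ without changing its moments.

\begin{lemma}\label{slab}
There are $\eta=\eta(m,N)\in(0,1/2)$ and a smooth function $w(x;u,t)\ge0$ of $(x,u,t)\in\R^m\times S^{m-1}\times\R$ with the following properties. As a function of $x$, it is supported in the unit ball and has the same moments of degree less than $N$ as $\chi$. It vanishes when $|t+u\cdot x|\le\eta$, and it equals $\chi(x)$ when $|t|\ge2$.
\end{lemma}
\begin{proof}
Let $g:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Put $\chi_1(x)=\chi(x)g((t+u\cdot x)/\eta)$. Then $\|\chi_1-\chi\|_{L^1}=O(\eta)$. On polynomials of degree less than $N$, the Gram matrix of $\chi_1$ is therefore within $O(\eta)$ of the positive definite Gram matrix of $\chi$.

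For small $\eta$ there is thus a unique such polynomial $P$ for which $P\chi_1$ and $\chi$ have the same moments of degree less than $N$. It depends smoothly on $(u,t)$, equals $1+O(\eta)$ on the ball, and equals $1$ when $|t|\ge2$. Take $w=P\chi_1$.
\end{proof}

\begin{lemma}\label{avoid}
There is $\Lambda=\Lambda(m,n,N)$, \emph{independent of $R$}, such that the following holds whenever $R\ge4\sqrt m/\eta$. For each $j$ there is a step of level $j$ and cost $\Lambda$, with $\pi_j$ Lebesgue measure and $W_j\le\Lambda$, which we call the \textbf{avoiding step}. In any walk that uses it, the following holds almost surely given $A\in\mathcal A$. If the minimum defining $\rho_j(A)$ is attained in
\[\mathcal S_j=\{k\in\Z^m:K_j/R<|k|\le K_j\},\]
then some $k\in\mathcal S_j$ satisfies
\[\|A^{\mathsf T}k\|\le5\rho_j(A)\qquad\text{and}\qquad\|k\cdot b\|\ge\delta:=\frac{\eta}{20mR}.\]
\end{lemma}
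\begin{proof}
No implied constant in this proof depends on $R$ or $j$. For $k\in\mathcal S_j$ put $u=k/|k|_2$ and $h=r_j|k|_2$, where $|\cdot|_2$ is the Euclidean norm. Then $1/(10mR)\le h\le1/10$. Define
\[V_k(b,x)=\chi(x)+\sum_{p\in\Z}\Big(w\Big(x;u,\frac{k\cdot b-p}h\Big)-\chi(x)\Big).\]
At most one term of the sum is nonzero. So $V_k(b,\cdot)$ is a bounded probability density with the same moments of degree less than $N$ as $\chi$, and
\begin{equation}\label{dodge}
V_k(b,x)>0\quad\Longrightarrow\quad\|k\cdot(b+r_jx)\|>\eta h.
\end{equation}
By Poisson summation,
\begin{equation}\label{Vk}
V_k(b,x)=\chi(x)+\sum_{a\in\Z}h\,G_u(x,ah)\,e(ak\cdot b),
\end{equation}
where $G_u(x,\cdot)$ is the Fourier transform in $t$ of $w(x;u,t)-\chi(x)$. It decays rapidly, uniformly in $x$ and $u$.

Next we choose $k$ in a way that depends smoothly on $A$. Since $\sigma_j$ is $m$-Lipschitz, the set $\{\sigma_j>0\}$ has a smooth Whitney partition of unity $\{\varphi_i\}$ with bounded overlap, with points $A_i$ such that
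\[\supp\varphi_i\subset\{|A-A_i|\le\sigma_j(A_i)/(2m)\},\qquad|\partial^\beta\varphi_i|\lesssim_\beta\sigma_j^{-|\beta|};\]
see \cite[Theorem 1.4.10]{H}. For $A\in\supp\varphi_i$ and $|k|\le K_j$, the numbers $\|A^{\mathsf T}k\|$ and $\|A_i^{\mathsf T}k\|$ differ by at most $\rho_j(A_i)/2$. In particular $\frac12\rho_j(A_i)\le\rho_j(A)\le\frac32\rho_j(A_i)$.

Call $i$ \emph{active} if some $k_i\in\mathcal S_j$ has $\|A_i^{\mathsf T}k_i\|\le2\rho_j(A_i)$, and fix one such $k_i$. Then $\|A^{\mathsf T}k_i\|\le5\rho_j(A)$ on $\supp\varphi_i$. Set
\[W_j(A,b,x)=\sum_{i\text{ active}}\varphi_i(A)V_{k_i}(b,x)+\sum_{i\text{ inactive}}\varphi_i(A)\chi(x).\]
Condition (S1) is clear. For $A\in\supp\varphi_i$ and $l=ak_i$, with $h=r_j|k_i|_2$, we have
\[\frac{|l|}{K_j}\le10m|a|h,\qquad\frac{\|A^{\mathsf T}l\|}{R\rho_j(A)}\le\frac{5|a|}R\le50m|a|h.\]
Since $\sum_ah(1+|a|h)^N|G_u(x,ah)|\lesssim1$, condition (S2) follows from \eqref{Vk}.

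Finally, suppose that $\rho_j(A)$ is attained at $k\in\mathcal S_j$. Every $i$ with $\varphi_i(A)>0$ has $\|A_i^{\mathsf T}k\|\le2\rho_j(A_i)$, so it is active. By \eqref{dodge}, one of the corresponding $k_i$ has $\|k_i\cdot b_j\|>\eta h$. By \eqref{tail}, the later steps change $k_i\cdot b_j$ by at most $2\sqrt m\,h/R\le\eta h/2$. Hence $\|k_i\cdot b\|\ge\eta h/2\ge\delta$.
\end{proof}

We now fix $R\ge\max(4\sqrt m/\eta,\Lambda^{2/\epsilon})$, and use this $\delta$ in Lemma \ref{transfer}. For $A\in\mathcal A$ and $q\ne0$, let $j(A,q)$ be the least $j$ with $\rho_j(A)=\rho_{J(q)}(A)$. For this $j$ the minimum is attained in $\mathcal S_j$. Lemmas \ref{transfer} and \ref{avoid} therefore show that, almost surely,
\begin{equation}\label{protect}
\text{if level $j(A,q)$ uses the avoiding step, then }\|Aq-b\|\ge c|q|^{-n/m}.
\end{equation}

\begin{lemma}\label{frost}
Let $0<t\le r_j$, and suppose every level $i\ge j$ with $r_i\ge t$ uses the avoiding step. Then for all $y\in\T^m$,
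\[\mathbb P\big(\|b-y\|\le t\ \big|\ A,b_{j-1}\big)\lesssim(t/r_j)^{m-\epsilon}.\]
\end{lemma}
\begin{proof}
The conditional density of $b_j$ is at most $\Lambda r_j^{-m}$. Each further avoiding step multiplies the supremum of the density by at most $\int\sup_bW_i(A,b,x)\,dx\le\Lambda$. Let $i$ be the last level with $r_i\ge t$. Then $\Lambda^{i-j}\le(r_j/t)^\epsilon$, and $\|b-b_i\|\le2t$ by \eqref{tail}.
\end{proof}

\section{A Multiscale Decay Lemma}
This section contains the main estimate.

\begin{lemma}[Multiscale Decay Lemma]\label{decay}
Consider a walk with $\Lambda_0\cdots\Lambda_J\lesssim K_J^\epsilon$ for all $J$. Let $(\xi,k)\ne0$ be an integer frequency, and let $\lambda=\max(|\xi|,|k|^{D/n})$. Then
\[|\hat\mu(\xi,k)|\lesssim\lambda^{10D\epsilon}\Big(\frac{|k|}\lambda\Big)^n\le\lambda^{-\kappa+10D\epsilon}.\]
\end{lemma}
\begin{proof}
The second inequality holds because $|k|\le\lambda^{n/D}$. If $k=0$, then $\hat\mu(\xi,k)=0$ because $A$ is uniform. So assume that $k\ne0$ and that $\lambda$ is large. Put $Y=\lceil\lambda^\epsilon\rceil$, and let $J$ be least with $K_J\ge|k|Y$. Then $J\lesssim\log\lambda$ and
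\[\Pi:=\Lambda_0\cdots\Lambda_J\lesssim\lambda^{2\epsilon}.\]
By \eqref{trunc} and the choice of $N$, it suffices to estimate
\[\hat\mu_J(\xi,k)=\int e(\xi\cdot A)\Phi(A)\,dA,\]
where $\Phi(A)$ is the right side of \eqref{paths}. It is defined wherever $\sigma_J(A)>0$.

\paragraph*{Step 1: the smooth part.}
Let
\[\mathcal D=\{A:\sigma_J(A)\le3mY/\lambda\}.\]
Mollify the indicator function of $\{\sigma_J>2mY/\lambda\}$ at radius $Y/\lambda$. By \eqref{dir}, this gives a function $0\le\omega\le1$ which equals $1$ off $\mathcal D$, is supported in $\{\sigma_J\ge mY/\lambda\}$, and satisfies $|\partial^\beta\omega|\lesssim(\lambda/Y)^{|\beta|}$.

If $\lambda=|k|^{D/n}$, then $\sigma_J\le K_J^{-D/n}\le1/\lambda$ everywhere, so $\omega=0$. Otherwise $|\xi|=\lambda$. By (S2) and the Leibniz rule,
\[|\partial^\beta\Phi|\le(J+1)^{|\beta|}\sigma_J^{-|\beta|}\,\Pi\qquad(|\beta|\le N).\]
Integrating by parts $N$ times gives
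\[\Big|\int e(\xi\cdot A)\omega(A)\Phi(A)\,dA\Big|\lesssim(J+1)^NY^{-N}\Pi\lesssim\lambda^{-n}.\]
It remains to prove that
\begin{equation}\label{goal}
\int_{\mathcal D}|\Phi(A)|\,dA\lesssim Y^{4D+5n}\,\Pi\,(|k|/\lambda)^n.
\end{equation}
We have $|\Phi|\le\Pi$, and a union bound shows that $\mathcal D$ has measure $O(K_J^m(YK_J/\lambda)^n)$. This proves \eqref{goal} if $|k|<Y^3$. From now on assume $|k|\ge Y^3$, and let $I$ be the largest index with $K_I\le|k|Y^{-3}$.

\paragraph*{Step 2: freezing the low levels on a cube.}
Put $a_j(A,l)=\int|w_j(A,l,x)|\,d\pi_j(x)$ if
\begin{equation}\label{small}
|l|\le YK_j\qquad\text{and}\qquad\|A^{\mathsf T}l\|\le YR\rho_j(A),
\end{equation}
and $a_j(A,l)=0$ otherwise. For $-1\le j\le I$ and $v\in\Z^m$ define
\[U_j(A,v)=\mathbf 1_{\mathcal D}(A)\sum_{l_{j+1}+\dots+l_J=-v}\ \prod_{i=j+1}^Ja_i(A,l_i),\qquad\Pi_j=\Lambda_{j+1}\cdots\Lambda_J.\]
Then $U_j\le\Pi_j$. By (S2), the terms of \eqref{paths} which violate \eqref{small} at some level contribute at most $(J+1)Y^{-N}\Pi\lesssim\lambda^{-n}$. So it suffices to bound $\int U_{-1}(A,k)\,dA$.

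Call $v$ \emph{$j$-admissible} if $|v-k|\le Y(K_0+\dots+K_j)$, the empty sum being $0$. Since $j\le I$, this implies $|v-k|\le|k|/2$.

Tile the torus by nested cubes, those of generation $g\ge0$ having side $s_g=|k|^{-1}Y^{-g}$. For a cube $C$ of side $s$, let $j(C)$ be the largest $j\in\{0,\dots,I\}$ such that $\sigma_j\ge s$ throughout $C$. Put $j(C)=-1$ if there is none. This index cannot decrease on passing to a subcube.

For $0\le i\le j(C)$, apply the elementary inequality
\[\sup_C|F|\le\sum_{\beta\in\{0,1\}^{mn}}s^{|\beta|}\avg_C|\partial^\beta F|\]
to $F=w_i(\cdot,l,x)$. Since $s\le\sigma_i$ on $C$ and $N\ge mn$, condition (S2) gives $\sum_l\sup_Ca_i(\cdot,l)\le\Lambda_i$. Consequently, if $j\le j(C)$ and $v$ is $j$-admissible, then
\begin{equation}\label{freeze}
\Pi_j^{-1}\avg_CU_j(\cdot,v)\le M(C):=\max_{v'}\ \Pi_{j(C)}^{-1}\avg_CU_{j(C)}(\cdot,v'),
\end{equation}
where the maximum is over $j(C)$-admissible $v'$. To see this, fix $l_{j+1},\dots,l_{j(C)}$, bound their weights by their suprema on $C$, and take $v'=v+l_{j+1}+\dots+l_{j(C)}$. Note that $M(C)\le1$.

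\paragraph*{Step 3: cubes with $j(C)<I$.}
We claim that for such a cube
\begin{equation}\label{recur}
M(C)\lesssim Y^{-n}\max_{C'}M(C'),
\end{equation}
where $C'$ ranges over the children of $C$.

Write $j=j(C)$ and let $s$ be the side of $C$. We have $\sigma_{j+1}<s$ somewhere on $C$, so $\sigma_{j+1}\le(m+1)s$ throughout $C$. Suppose that $v$ is $j$-admissible, $A\in C$, and $U_j(A,v)\ne0$. Then $-v$ is a sum of vectors $l_i$, $j<i\le J$, satisfying \eqref{small}. Since $\rho_i\le\rho_{j+1}=K_{j+1}\sigma_{j+1}$ and $K_{j+1}\le|k|Y^{-3}$, we get for large $\lambda$
\begin{equation}\label{thin}
\|A^{\mathsf T}v\|\le(J+1)YR\,K_{j+1}(m+1)s\le|k|s/Y.
\end{equation}

Choose a coordinate $v_p$ with $|v_p|=|v|\asymp|k|$. Consider one column of $A$, and confine each of its entries other than the $p$th to an interval of length $s/Y$. As $s\le1/|k|$, inequality \eqref{thin} confines the $p$th entry to $O(1)$ intervals of length $O(s/Y)$. This applies to each of the $n$ columns. So $U_j(\cdot,v)$ vanishes on all but $O(Y^{mn-n})$ of the $Y^{mn}$ children of $C$. Applying \eqref{freeze} to the remaining children proves \eqref{recur}.

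\paragraph*{Step 4: cubes with $j(C)=I$.}
We claim that such a cube, of side $s$, satisfies
\begin{equation}\label{terminal}
M(C)\lesssim Y^{4D+5n}(\lambda s)^{-n}.
\end{equation}
Put $X=K_J/K_I\le R^2Y^4$. If $\lambda s\le3mYX$, the claim follows from $M(C)\le1$.

Otherwise we bound $M(C)$ by the proportion of $C$ that lies in $\mathcal D$. For $A\in C\cap\mathcal D$ there are $k'\in\Z^m$ and $p\in\Z^n$ with
\[0<|k'|\le K_J,\qquad|A^{\mathsf T}k'-p|\le3mYK_J/\lambda<K_Is.\]
Since $\rho_I\ge K_Is$ on $C$, we have $|k'|>K_I$. Each pair $(k',p)$ therefore accounts for a proportion $O((YX/(\lambda s))^n)$ of $C$.

To count the pairs, let $A_0$ be the centre of $C$. The points $(k',A_0^{\mathsf T}k'-p)$ that occur lie in
\[[-K_J,K_J]^m\times[-(m+1)K_Js,(m+1)K_Js]^n.\]
Because $K_Is\le\rho_I(A_0)\le1/2$, two distinct such points differ by more than $K_I$ in the first factor or by at least $K_Is$ in the second. So there are $O(X^D)$ pairs, which proves \eqref{terminal}.

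\paragraph*{Conclusion.}
The bound \eqref{terminal} also holds trivially for every cube of side at most $1/\lambda$, and this side is reached within $1/\epsilon+1$ generations. By \eqref{recur}, the bound passes from children to parents with the loss of a constant factor. Backward induction thus gives \eqref{terminal} for all cubes of generation $0$, which have $s=1/|k|$. Now \eqref{freeze}, with $j=-1$ and $v=k$, yields \eqref{goal}.
\end{proof}

\section{Construction of the Measure}
\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Use the avoiding step at every level. Then $\Lambda^{J+1}\lesssim K_J^{\epsilon/2}$, so Lemma \ref{decay} applies. Since $\lambda\ge|(\xi,k)|$, we obtain $|\hat\mu(\zeta)|\lesssim|\zeta|^{-\kappa+10D\epsilon}$ when $\epsilon$ is small.

By \eqref{protect}, $\mu$ gives full measure to the set where $\|Aq-b\|\ge c|q|^{-n/m}$ for all $q\ne0$. This set is closed, so it contains $\supp\mu$. Lemma \ref{frost} with $j=0$, together with the uniformity of $A$, gives $\mu(B(z,t))\lesssim t^{mn+m-\epsilon}$. It remains only to pass from the torus to Euclidean space and rename $\epsilon$.
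\end{proof}

\begin{proof}[Proof of Theorem \ref{salem}]
Here $m=1$. If $A\notin\mathcal A$, then $A$ is rational, the fibre over $A$ contains an interval, and so does its image under $f$.

Let $A\in\mathcal A$ and take $\nu_A$ from the walk above. Its support lies in the fibre of $\Bad(1,n)$. Applying Lemma \ref{expand} with $K_J\asymp K^2$ gives
\[\sum_{|k|\le K}|\hat\nu_A(k)|\lesssim K^{2\epsilon}.\]
Let $g\ge0$ be smooth, compactly supported, and positive on $[0,1]$, and extend $\nu_A$ periodically. The Fourier transform of $f_*(g\nu_A)$ at $t$ is
\[\sum_k\hat\nu_A(k)\int g(b)\,e(tf(b)-kb)\,db.\]
Each integral is $O(|t|^{-1/2})$ by van der Corput's lemma. If $|k|\ge C|t|\ge C$ with $C$ large, it is $O(|k|^{-2})$ by integration by parts. So the sum is $O(|t|^{-1/2+2\epsilon})$.
\end{proof}

\section{Inserting Approximations of Exact Order}
We prove the lower bound in Theorem \ref{exact}. We alter the walk in sparse stages $i=2,3,\dots$. At stage $i$, one step moves the walk to a prescribed distance from a point $Aq^*$, and the next few levels are idle. All other levels use the avoiding step. Constants with a subscript $i$ may depend on the stage, but not on the large parameter $Q$ below.

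\begin{lemma}\label{scales}
For each $i$ there is $\gamma\in(0,1]$ such that, for every $0<\theta<1$, there are arbitrarily large $Q$ for which $\psi_0:=\psi((1+\gamma)Q)$ satisfies
\[\psi(Q)\le(1+2^{-i})\psi_0,\qquad\psi_0\ge Q^{-n/m-\theta}.\]
\end{lemma}
\begin{proof}
Let $F(t)=t^{n/m}\psi(t)$, and take a large $t$ with $F(t)\ge t^{-\theta/2}$. Let $t'$ be the first of $t,t/2,t/4,\dots$ with $F(t'/2)\le2F(t')$. Since $F\le1$ at large arguments, $t'$ exists, and it satisfies $t'\ge t^{1-\theta/2}$ and $F(t')\ge t^{-\theta/2}$.

On $[t'/2,t']$, the function $\psi$ varies by a factor of at most $2^{1+n/m}$. Choose an integer $M$ with $2^{(1+n/m)/M}\le1+2^{-i}$, and put $1+\gamma=2^{1/M}$. Divide $[t'/2,t']$ into $M$ intervals of the form $[Q,(1+\gamma)Q]$. One of them has the required properties.
\end{proof}

\paragraph*{The inserting step.}
Fix $i$. Let $\Xi$ be a smooth probability density on $\R^m\times\R^n$ supported in
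\[\{(y',y''):|y'|\le1/2,\ 1\le|y''|\le1+\gamma\}.\]
For a lattice $L\subset\R^D$ and $z\in\R^D$, consider the measure that gives mass $\operatorname{covol}(L)\,\Xi(y)$ to each $y\in L-z$. Suppose the dual lattice $L^*$ has no nonzero vector of norm less than $T$. By Poisson summation, the moments of this measure of degree at most $2N$ are within $O_i(1/T)$ of those of $\Xi$.

Fix $T=T_i\ge1$ large. As in Lemma \ref{slab}, we can multiply the measure by a unique polynomial of degree less than $N$, positive on $\supp\Xi$, so that its moments of degree less than $N$ equal those of $\Xi$. Call the resulting probability measure $\Omega_{L,z}$.

Take a large $Q$ from Lemma \ref{scales}. Let $j=j_i$ be the largest index with $r_j^{-m}Q^{-n}\le2^{-i}T^{-D}$, and write $r=r_j\asymp_iQ^{-n/m}$. We use the lattice
\[L_A=\Big\{\Big(\frac{Aq-p}r,\frac qQ\Big):p\in\Z^m,\ q\in\Z^n\Big\},\qquad L_A^*=\big\{(rl,\,Q(p'-A^{\mathsf T}l)):l\in\Z^m,\ p'\in\Z^n\big\}.\]
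Let $\mathcal U_t$ be the set of $A$ for which $L_A^*$ has no nonzero vector of norm less than $t$. A union bound shows that the complement of $\mathcal U_{4T}$ has measure $O(2^{-i})$.

Moving $A$ by at most $r/(mQ)$ changes the norm of each dual vector by a factor of at most $2$. Mollifying $\mathbf 1_{\mathcal U_{2T}}$ at this radius therefore gives a function $0\le H\le1$ which is supported in $\mathcal U_T$, equals $1$ on $\mathcal U_{4T}$, and satisfies $|\partial^\beta H|\lesssim(Q/r)^{|\beta|}$.

Put $t_0=((1-2^{-i})\psi_0,0,\dots,0)\in\R^m$ and $\vartheta=2^{-i}\psi_0/3$. Given $(A,b)$, choose $y=(y',y'')$ with law
\[H(A)\,\Omega_{L_A,(b/r,0)}+(1-H(A))\,\Xi(y)\,dy,\]
and independently choose $Z$ with density $\chi$. The \textbf{inserting step} is the law of
\[x=y'+(t_0+\vartheta Z)/r,\]
with $\pi_j$ Lebesgue measure. We have $|x|\le1$ for large $Q$, because $\psi_0/r\to0$. Condition (S1) holds by construction.

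\begin{lemma}\label{cost}
The inserting step has cost $O_i(Q^{C\theta})$, where $C=C(m,n,N)$.
\end{lemma}
\begin{proof}
Off $\supp H$ the step does not depend on $(A,b)$, so fix $A_0\in\supp H$. The lattice $L_{A_0}$ lies in a compact family depending only on $i$. We have $L_A=g_EL_{A_0}$, where
\[g_E(y',y'')=(y'+Ey'',y''),\qquad E=Q(A-A_0)/r,\]
and $g_E$ fixes $(b/r,0)$.

Let $\Psi(E,z,x)$ be the density of $x$ when $y$ has law $\Omega_{g_EL_{A_0},g_Ez}$. It is $L_{A_0}$-periodic in $z\in\R^D$. Its derivatives of order $a$ in $(E,z)$ at $E=0$ are $O_{i,a}((r/\vartheta)^{m+a})$. Expand $\Psi$ in a Fourier series over $L_{A_0}^*$ and set $z=(b/r,0)$. The coefficient of $e(l\cdot b)$, and its $E$-derivatives of order at most $N$ at $E=0$, are then
\[\lesssim_i(r/\vartheta)^C\sum_{p'\in\Z^n}\big(1+r|l|+Q|p'-A_0^{\mathsf T}l|\big)^{-N-D-1}.\]

Since $A_0\in\mathcal U_T$, we have $\rho_j(A_0)\ge1/Q$. So the weight in (S2) is $O((1+r|l|+Q\|A_0^{\mathsf T}l\|)^N)$. Each $A$-derivative of $\Psi$ or $H$ costs a factor $Q/r$, and $\sigma_jQ/r\lesssim_i1$ by \eqref{dir}. Summing over the $T$-separated set $L_{A_0}^*$ gives (S2) with cost $O_i((r/\vartheta)^C)$. Finally, $r/\vartheta\lesssim_iQ^\theta$.
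\end{proof}

Let $j_i'$ be the least index with $r_{j_i'}\le\vartheta$, and make the levels strictly between $j_i$ and $j_i'$ idle. If $H(A)=1$, then $b_{j_i}$ lies within $\vartheta$ of $Aq^*+t_0$ for some $q^*=q_i^*$ with $Q\le|q^*|\le(1+\gamma)Q$. We choose $q^*$ as a measurable function of $(A,b_{j_i})$. The later steps move the walk by at most $2\vartheta$, so
\begin{equation}\label{hit}
(1-2^{1-i})\psi_0\le\|Aq^*-b\|\le\psi_0\le\psi(|q^*|)\le(1+2^{-i})\psi_0.
\end{equation}

\paragraph*{The unprotected vectors.}
Outside a set of $A$ of measure $O(2^{-i})$ we have
\begin{equation}\label{good}
H(A)=1\qquad\text{and}\qquad\rho_{j_i'}(A)\ge2^{-i}K_{j_i'}^{-m/n}.
\end{equation}
Suppose \eqref{good} holds and $j_i\le j(A,q)<j_i'$. Then $J(q)\ge j_i$ and $K_{J(q)}^{-m/n}\ge\rho_{J(q)}(A)\ge\rho_{j_i'}(A)$. Hence
\begin{equation}\label{window}
c_iQ\le|q|\le C_i\psi_0^{-m/n}
\end{equation}
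for suitable constants $0<c_i<1<C_i$. Put $Q_1=(2^{-i}\psi_0^{-m})^{1/n}$, and note that $Q_1/Q\to\infty$. We require the next stage to begin at a level $j$ with $r_j<\psi(Q_1)$.

\begin{lemma}\label{noother}
For large $Q$, the following event has probability $O(2^{-i})$: $H(A)=1$, and some $q\ne q^*$ in the range \eqref{window} satisfies $\|Aq-b\|\le\psi(|q|)$.
\end{lemma}
\begin{proof}
On this event, $q_0=q-q^*$ is nonzero and $\|Aq_0\|\le\psi(|q|)+\psi_0$. For fixed $q_0\ne0$, the point $Aq_0$ is uniform on $\T^m$.

If $|q|\le Q$, then $|q_0|\le3Q$ and $\|Aq_0\|\le2\psi(c_iQ)$. Such a $q_0$ exists with probability $O(Q^n\psi(c_iQ)^m)$, which tends to $0$ as $Q\to\infty$.

If $Q<|q|\le Q_1$, then $|q_0|\le3Q_1$ and $\|Aq_0\|\le3\psi_0$. This has probability $O(Q_1^n\psi_0^m)=O(2^{-i})$.

If $|q|>Q_1$, then $|q_0|\lesssim_i\psi_0^{-m/n}$ and $\|Aq_0\|\le3\psi_0$. The expected number of such $q_0$ is $O_i(1)$. Condition on $(A,b_{j_i})$, which determines these candidates and $q^*$. By Lemma \ref{frost} at level $j_i'$, each candidate satisfies $\|A(q^*+q_0)-b\|\le\psi(Q_1)$ with conditional probability $O_i((\psi(Q_1)/\psi_0)^{m-\epsilon})$. This tends to $0$, because $(\psi(Q_1)/\psi_0)^m=2^iQ_1^n\psi(Q_1)^m$.
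\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{exact}]
Choose the stages in turn. At stage $i$, take $\theta$ small and then $Q$ large, so that the stage begins late enough, Lemma \ref{noother} holds, and the cost in Lemma \ref{cost} is at most $K_{j_i}^{\epsilon2^{-i}}$. Then $\Lambda_0\cdots\Lambda_J\lesssim K_J^\epsilon$, and Lemma \ref{decay} gives $|\hat\mu(\zeta)|\lesssim|\zeta|^{-\kappa+10D\epsilon}$ for small $\epsilon$.

By the Borel--Cantelli lemma, almost surely $A\in\mathcal A$ and, for all large $i$, \eqref{good} holds and the event of Lemma \ref{noother} does not occur. By \eqref{hit}, we have $\|Aq_i^*-b\|\le\psi(|q_i^*|)$, and the ratio of the two sides tends to $1$.

Now let $q$ be large and different from every $q_i^*$. Since $A\in\mathcal A$, we have $j(A,q)\to\infty$ as $|q|\to\infty$. If level $j(A,q)$ uses the avoiding step, then \eqref{protect} gives $\|Aq-b\|\ge c|q|^{-n/m}>\psi(|q|)$. Otherwise $q$ lies in the range \eqref{window} for a large $i$, and again $\|Aq-b\|>\psi(|q|)$. Thus $\mu(\Exact(\psi))=1$.
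\end{proof}

\section{The Upper Bound}
A first moment count of the kind used by Hambrook and Yu \cite{HY} would bound the compact Fourier dimension. To bound $\dimf$ we must also control clustering of the solutions.

\begin{lemma}\label{upper}
Let $\mu$ be a probability measure on $\T^{m\times n}\times\T^m$ with $|\hat\mu(\zeta)|\lesssim|\zeta|^{-s}$ for some $s>\kappa$, and let $c_0>0$. Then, on a set of positive $\mu$-measure, there are infinitely many $q$ with positive entries such that
\[\|Aq-b\|\le c_0|q|^{-n/m}(\log\log|q|)^{-1/m}.\]
\end{lemma}
\begin{proof}
We may assume $s<\min(m,n)$. Put $\alpha=sD/m-n>0$. Let $\phi$ be smooth with $\mathbf 1_{[-1,1]^m}\le\phi\le\mathbf 1_{[-2,2]^m}$, and let $\phi_d(x)=\sum_{p\in\Z^m}\phi((x-p)/d)$ for small $d>0$. The frequencies of $\phi_d(Aq-b)$ are $(kq^{\mathsf T},-k)$. So any finite measure $\mu'$ with $|\hat\mu'(\zeta)|\le M|\zeta|^{-s}$ satisfies
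\begin{equation}\label{first}
\Big|\int\phi_d(Aq-b)\,d\mu'-d^m\hat\phi(0)\hat\mu'(0)\Big|\le Md^m\sum_{k\ne0}\frac{|\hat\phi(dk)|}{(|k||q|)^s}\lesssim M\Big(\frac d{|q|}\Big)^s.
\end{equation}
The same holds for $\phi_d(Aq)$. If $d\lesssim Q^{-n/m}$, these errors sum to $O(MQ^{-\alpha})$ over $0<|q|\le2Q$.

Let $B$ be a large integer, and let $c_1>0$ be small in terms of $B$ and $c_0$. Put
\[Q_i=2^{B^i},\qquad v_i=c_1/i,\qquad d_i=(v_iQ_i^{-n})^{1/m}.\]
Let $X_i$ count the integer vectors $q\in(Q_i,2Q_i]^n$ with $\|Aq-b\|\le d_i$, and let $E_i=\{X_i>0\}$. It suffices to show that $\mu(\limsup E_i)>0$. By \eqref{first}, $\int X_i\,d\mu\asymp v_i$ for large $i$.

We first show that $\mu(E_i)\gtrsim v_i$. For $0<t<1$, let $Z_i$ count the $q$ with $0<|q|\le tQ_i$ and $\|Aq\|\le2td_i$. Then $\int Z_i\,d\mu\lesssim t^Dv_i+Q_i^{-\alpha}$.

Taking differences shows that $X_i$ is at most the number of points of the lattice $\{((Aq-p)/(2d_i),q/Q_i)\}$ in $[-1,1]^D$. This lattice has covolume $2^{-m}/v_i$, so for large $i$ these points lie in a hyperplane. Cover the intersection of that hyperplane with the cube by $O(t^{1-D})$ sets of diameter at most $t$. Each contains at most $1+Z_i$ lattice points. Hence $X_i\lesssim t^{1-D}(\mathbf 1_{E_i}+Z_i)$, and
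\[v_i\lesssim t^{1-D}\mu(E_i)+tv_i+t^{1-D}Q_i^{-\alpha}.\]
Fixing $t$ small gives $\mu(E_i)\gtrsim v_i$ for large $i$.

Next let $F_j=\sum_{q\in(Q_j,2Q_j]^n}\phi_{d_j}(Aq-b)\ge X_j$. We have $\sum_\zeta|\hat F_j(\zeta)|(1+|\zeta|)^s\lesssim Q_j^C$ with $C=C(m,n)$. So \eqref{first} applies to $\mu'=F_j\mu$ with $M\lesssim Q_j^C$. If $B>2C/\alpha$, then for all large $j<i$,
\[\mu(E_i\cap E_j)\le\int F_iF_j\,d\mu\lesssim v_iv_j+Q_j^CQ_i^{-\alpha}\lesssim\mu(E_i)\mu(E_j).\]
Since $\sum v_i=\infty$, the Kochen--Stone form of the Borel--Cantelli lemma \cite{KS} gives $\mu(\limsup E_i)>0$.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{main} and \ref{exact}]
Let $\mu$ be a probability measure on Euclidean space with decay exponent $s>\kappa$, and project it to the torus. The set of positive measure given by Lemma \ref{upper} is disjoint from $\Bad(m,n)$. When $m=n=1$ it is also disjoint from $\mathcal B$. If $t^n\psi(t)^m\gtrsim1/\log\log t$ and $c_0$ is small, the set lies in $W(\psi/2)$ and so misses $\Exact(\psi)$. Thus $\mu$ cannot give full measure to any of these sets.

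Finally, suppose $\sum_q\psi(|q|)^m<\infty$. By \eqref{first}, for large $q$,
\[\mu\{\|Aq-b\|\le\psi(|q|)\}\lesssim\psi(|q|)^m+|q|^{-sD/m}.\]
This is summable over $q$, because $sD/m>n$. Hence $\mu(W(\psi))=0$.
\end{proof}

\end{document}
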